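\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chara}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and Discussion}
\newtheorem{assumptions}[theorem]{Assumptions and Discussion}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The core of powers without the Cohen-Macaulay property]
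{Components of Canonical Modules, and the Core of Powers\\
without the Cohen-Macaulay Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B21; Secondary 13A30, 13B22, 13D45}

\begin{abstract}
Fouli, Polini and Ulrich described the cores of the powers of the
maximal ideal of a standard graded algebra by annihilators of
components of the canonical module. Their algebra is Cohen-Macaulay,
and geometrically reduced if the characteristic is positive. We remove
both hypotheses. The resulting formula holds from an explicit power
on, which in their setting is the first power. We also determine the
cores of all large powers of a zero-dimensional ideal in any
Noetherian local ring with infinite residue field. For Cohen-Macaulay
rings we give a formula for the core in every prime characteristic,
and we answer a question of Fouli, Polini and Ulrich in the negative.
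\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out how much of the connection
between cores and canonical modules depends on the Cohen-Macaulay
property. An ideal $Q\subset I$ is a {\it reduction} of $I$ if
$I^{r+1}=QI^r$ for some $r$, and $\core(I)$ is the intersection of all
such $Q$. Let $R$ be a standard graded algebra of dimension $d\geq 1$
over an infinite field $k$, with homogeneous maximal ideal $\m$,
graded canonical module $\omega$, and $a$-invariant $a$. Fouli, Polini
and Ulrich \cite[2.7 and 4.2]{FPU2} proved that
\begin{equation}\label{basic}
\core(\m^n)=\bigoplus_l\,[\ann_R([\omega]_{nd-l})]_l
\end{equation}
if $R$ is Cohen-Macaulay and, in positive characteristic,
geometrically reduced. They concluded that $[\omega]_{-a}R$ is
faithful exactly when $\core(\m^n)=\m^{nd+a+1}$ for all $n$, and
exactly when the core of a high power is generated in a single degree
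\cite[4.4]{FPU2}.

Their proof rests on a colon formula for the core. Such formulas are
known in Cohen-Macaulay rings, under restrictions on the
characteristic or on the special fiber ring
\cite{HS1,HT,PU,PUV,FPU1}. Much less is known in other rings. Hyry and
Smith computed cores inside the canonical module, rather than inside
the ring, for high truncations of section rings of Cohen-Macaulay
varieties in characteristic zero \cite[3.1]{HS2}. The structural
results of \cite{CPU} extend to Buchsbaum rings \cite[4.10]{CPU}, and
ideals of analytic spread one are studied in \cite{W}. For an
arbitrary $R$ over an algebraically closed field, Huneke and Trung
obtained the intersection of the homogeneous reductions of $\m$ by
elimination over a stratification of the space of reductions
\cite[1.6]{HT}. They also showed that this intersection need not
commute with field extensions \cite[1.8]{HT}, which leaves little hope
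for a formula like (\ref{basic}) that covers all rings and all powers.

We show that only finitely many powers misbehave. Our main result
computes $\core(\m^n)$ for {\it every} standard graded algebra $R$ and
all $n$ beyond an explicit bound. If $\Lambda$ is the set of
dimensions of the associated primes of $R$, then
\[
\core(\m^n)=\bigcap_{j\in\Lambda}\ \bigoplus_l\,
[\ann_R([\omega^{(j)}]_{nj-l})]_l\,,
\]
where $\omega^{(d)}=\omega$ and each $\omega^{(j)}$ is the canonical
module of a $j$-dimensional factor ring of $R$ that does not depend on
$n$ (see Theorem~\ref{main}). In particular, (\ref{basic}) holds in
every unmixed algebra as soon as
\[
n(d-i)\geq a_i-b\ \text{ for all } i<d,\qquad\text{and}\qquad
n(p-1)\geq \nu-1\ \text{ if } \chara k=p>0
\]
(see Corollary~\ref{unmixed}). Here $a_i$ is the top degree of
$H^i_\m(R)$, $-b$ is the least degree in which a component of $\omega$
generates a faithful module, and $\nu$ is the generic index of
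nilpotency of $R\otimes_k\overline k$. Both conditions are empty in
the setting of \cite{FPU2}, and each is sharp (see
Examples~\ref{curves} and \ref{points}). The equivalence
\cite[4.4]{FPU2} extends to all $R$ as well: the cores of the large
powers are the ideals $\m^{nd+a+1}$ if and only if the annihilator of
$[\omega]_{-a}R$ has finite length (see Theorem~\ref{equiv}). This
applies to the homogeneous coordinate ring of any projective variety.

The introduction of \cite{FPU2} asks whether, for reduced
Cohen-Macaulay algebras over perfect fields, the single equality
$\core(\m)=\m^{a+d+1}$ forces $[\omega]_{-a}R$ to be faithful. (The
question is phrased there with the colon ideal that computes the
core.) The answer is no. In fact, no number of powers depending only
on $a$ and $d$ suffices to detect faithfulness (see
Proposition~\ref{question}).

Our method is not tied to graded rings. We determine $\core(I^n)$ for
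$n\gg0$ when $I$ is a zero-dimensional ideal in an arbitrary
Noetherian local ring with infinite residue field (see
Theorem~\ref{local}), although here we have no explicit bound on $n$.
If the completion is unmixed and $x_1,\dots,x_d$ generate a reduction
of $I$, the result reads
\[
\core(I^n)=(x_1^N,\dots,x_d^N):I^{(N-n)d}\qquad\text{for } N\gg n\gg0
\]
(see Corollary~\ref{localcolon}). In Cohen-Macaulay rings we also
treat the small powers that are excluded in characteristic $p$. For
every zero-dimensional ideal $I$ we prove that
\[
\core(I)=(x_1^{p^e},\dots,x_d^{p^e}):
\prod_{h=0}^{e-1}\big(I^{d(p-1)}\big)^{[p^h]}\qquad\text{for } e\gg0
\]
(see Theorem~\ref{charp}). Polini and Ulrich had found a
characteristic-free formula in dimension one \cite[3.4]{PU}, and Fouli
showed that its most obvious extension fails in dimension two
\cite[Section 4]{F}.

The proofs do not use the earlier formulas. A system of parameters $f$
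defines a class $[1/f]$ in top local cohomology. We first identify the
module generated by the classes of all reductions (see
Theorem~\ref{span}). We then show that the lower local cohomology,
which is responsible for the difference between $(f)$ and the
annihilator of $[1/f]$, lives in degrees too small to affect the core
of a large power.

\section{Which cohomology classes come from reductions?}

The dimension of a prime $\p$ means $\dim R/\p$. A ring is {\it
unmixed} if all its associated primes have the same dimension. Powers
of ideals with non-positive exponent are the unit ideal.

\begin{notation}\label{fractions}
Let $(R,\m)$ be a Noetherian local ring or a standard graded algebra
over a field, of dimension $d\geq1$, and set $H=H^d_\m(R)$. Let
$x=x_1,\dots,x_d$ be a system of parameters, homogeneous in the graded
case, and write $x^N=x_1^N,\dots,x_d^N$. By $[g/x]\in H$ we denote the
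class of the \v Cech cocycle $g/(x_1\cdots x_d)$. These fractions are
compatible with ring homomorphisms. We use the following standard
facts, for which see \cite[Section 7]{L} and \cite{BS}.
\begin{itemize}
\item[(a)] Every element of $H$ has the form $[g/x^N]$. The
annihilator of $[1/x]$ contains $(x)$, and equals $(x)$ if $R$ is
Cohen-Macaulay.
\item[(b)] If $y_i=\sum_j c_{ij}x_j$ is another system of parameters,
then $[g/x]=[g\det(c_{ij})/y]$.
\item[(c)] If $d\geq2$ and $x_1$ is regular, the connecting map
$H^{d-1}_\m(R/(x_1))\to H$ has image $0:_Hx_1$, and up to sign it
takes $[g/x_2,\dots,x_d]$ to $[g/x]$.
\item[(d)] One has $H\otimes_RM=H^d_\m(M)$ for every module $M$. In
particular $x_1H=H$.
\end{itemize}
\end{notation}

\begin{assumptions}\label{graded}
Let $k$ be an infinite field and $R$ any standard graded $k$-algebra
of dimension $d\geq1$. Let $\m$ be its homogeneous maximal ideal,
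$H=H^d_\m(R)$, and $\omega$ the graded $k$-dual of $H$. Write $a_i$
for the top degree of $H^i_\m(R)$, which is $-\infty$ if this module
vanishes, and set $a=a_d$.

A linear parameter acts surjectively on $H$, hence injectively on
$\omega$. Thus for $g\in R_l$,
\begin{equation}\label{duality}
g[\omega]_s=0\iff g[H]_{-s-l}=0\iff g[H]_{\geq -s-l}=0 .
\end{equation}
Moreover the ideals $\ann_R([\omega]_s)$ decrease as $s$ grows, and
eventually equal $\ann_R\omega$. We set
\[
b(R)=-\min\{s\mid \ann_R([\omega]_s)=\ann_R\omega\}.
\]

Let $\nu(R)$ be the least $\nu$ such that
$\p^\nu(R\otimes_k\overline k)_\p=0$ for all primes $\p$ of dimension
$d$ of $R\otimes_k\overline k$. We call an integer $n\geq1$ {\it
admissible for $R$} if $\chara k=0$, or if $\chara k=p>0$ and
$n(p-1)\geq\nu(R)-1$. All large $n$ are admissible, and every $n\geq 1$
is admissible if $R$ is geometrically reduced.
\end{assumptions}

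We will twice use the following identity. If $\theta$ is a root of a
monic polynomial $\chi$ of degree $r$, then division of
$\chi(\lambda)-\chi(\theta)$ by $\lambda-\theta$ gives
\begin{equation}\label{resolvent}
(\lambda-\theta)\sum_{i=0}^{r-1}\lambda^{r-1-i}\chi_i(\theta)=\chi(\lambda),
\end{equation}
where $\chi_i$ is monic of degree $i$ and independent of $\lambda$.
The strategy of the next proof, a reduction to dimension one followed
by a Vandermonde argument, is familiar from \cite{HS1,HT,PU}.

\begin{theorem}\label{span}
With assumptions as in \ref{graded} let $n$ be admissible for $R$. The
classes $[1/f]$, where $f$ runs through the systems of parameters
consisting of forms of degree $n$, span $[H]_{-nd}$. Hence they
generate the $R$-module $[H]_{\geq-nd}$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by \ref{fractions}(d). Let
$W$ be the span of the classes in question.

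We first observe that, over $\overline k$, the map $f\mapsto[1/f]$ is
a morphism from the open set of systems of parameters in $(R_n)^d$ to
the vector space $[H]_{-nd}$. Indeed, fix a linear system of
parameters $y$. For a given $f$ and large $N$, the map
$(R_{N-n})^d\to R_N$ defined by $f$ is onto. By Cramer's rule we can
write $y_i^N=\sum_j c_{ij}f_j$ with $c_{ij}$ depending regularly on
$f$ in a neighborhood of the given point, and
$[1/f]=[\det(c_{ij})/y^N]$. Hence any Zariski dense set of $f$ gives
the same span. Since $k$ is infinite, this allows us to assume that
$k=\overline k$. It also allows us to factor out the largest ideal
whose dimension as a module is less than $d$, which changes neither
$H$ nor $\nu=\nu(R)$. So let $R$ be unmixed. Its nilradical
$\mathfrak N$ then satisfies $\mathfrak N^\nu=0$. We use induction on
$d$.

Let $d=1$ and let $y$ be a regular linear form. The finite $k$-algebra
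$B=[R_y]_0$ is a product of local algebras $B_P=e_PB$, and $[H]_{-n}$
is a quotient of $y^{-n}B$. Set $V=R_n/y^n\subset B$. It suffices to
show that the span $W'$ of the inverses of those units of $B$ that lie
in $V$ is all of $B$.

Let $\theta\in V$ have minimal polynomial $\chi$. As $1\in V$, we have
$(\lambda-\theta)^{-1}\in W'$ for all $\lambda\in k$ with
$\chi(\lambda)\neq0$. By (\ref{resolvent}) and the invertibility of
Vandermonde matrices, all $\chi_i(\theta)$ lie in $W'$. Thus
$k[\theta]\subset W'$. Since $V$ generates $B$, a general $\theta$ has
distinct residues in the factors $B_P$, and then $e_P\in k[\theta]$.
Therefore $e_P\theta^s\in W'$ for general $\theta\in V$, hence for all
$\theta\in V$. Take $s=p-1$ in characteristic $p$, and $s=\nu$ in
characteristic zero. As $s!\neq0$ in $k$, the elements $\theta^s$ span
$V^s=R_{ns}/y^{ns}$. The maximal ideal of $B_P$ is generated by
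elements of $e_PR_1/y$, its $\nu$th power vanishes, and
$ns\geq\nu-1$. Hence $B_P=e_PV^s\subset W'$ for every $P$.

Now let $d\geq2$. A general $f\in R_n$ is regular on $R$. Moreover
$R/(\mathfrak N,f)$ is generically reduced. Indeed, by Bertini's
theorem for the $n$th Veronese embedding, $f$ cuts the smooth locus of
$\Proj(R/\mathfrak N)$ in a smooth scheme, and it vanishes on no
component of the singular locus. It follows that $\nu(R/(f))\leq\nu$.
The induction hypothesis and \ref{fractions}(c) give
$[0:_Hf]_{-nd}\subset W$.

Choose such forms $f_1,f_2,\dots$ so that any two are part of a system
of parameters, and set $g=f_1\cdots f_{s-1}$. By \ref{fractions}(c)
and (d), $f_s$ acts surjectively on $0:_Hg$. So if $gf_s\eta=0$, then
$f_s\eta=f_s\eta'$ for some $\eta'\in0:_Hg$, and
$\eta\in(0:_Hg)+(0:_Hf_s)$. Inductively,
\[
0:_Hf_1\cdots f_s=\sum_{i=1}^s\,(0:_Hf_i).
\]
The left side contains $[H]_{-nd}$ once $n(s-d)>a$. Thus
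$W=[H]_{-nd}$.
\end{proof}

\section{From local cohomology to colon ideals}

Outside the Cohen-Macaulay case, the vanishing of $[g/f]$ does not
imply $g\in(f)$. The next lemma gives a substitute. Its proof is the
usual comparison of Koszul homology and local cohomology, applied to a
map.

\begin{lemma}\label{koszul}
Let $S$ be a Noetherian $\mathbb Z$-graded ring, $Q$ an ideal
generated by forms $f_1,\dots,f_r$ of degree $n$, and $\n$ a
homogeneous ideal with $\sqrt\n=\sqrt Q$. Let $\varphi:M\to M'$ be a
homogeneous map of graded modules, and let $l$ and $j\geq0$ be
integers such that
\begin{itemize}
\item[(i)] $[H^i_\n(M)]_{l-ni}=0$ for $i>j$,
\item[(ii)] $H^j_\n(\varphi)$ vanishes in degree $l-nj$,
\item[(iii)] $[H^i_\n(M')]_{l-ni}=0$ for $i<j$.
\end{itemize}
Then $\varphi(M_l)\subset QM'$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex of $f_1,\dots,f_r$, with
$K_i=S(-ni)^{\binom ri}$ placed in cohomological degree $-i$. Let $C$
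be the \v Cech complex that computes $H_\n$. Koszul homology is
$\n$-torsion, so $K\otimes C\otimes M\to K\otimes M$ is a
quasi-isomorphism, and $H^0(K\otimes C\otimes M)=M/QM$. Let
$W_i(M)\subset M/QM$ be the image of
$H^0(K_{\leq i}\otimes C\otimes M)$. These modules form a finite
filtration of $M/QM$ with $W_{-1}(M)=0$. The factor
$W_i(M)/W_{i-1}(M)$ is a subquotient of
$H^i_\n(M)(-ni)^{\binom ri}$, naturally in $M$. In degree $l$,
condition (i) gives $W_j(M)=M/QM$, condition (ii) shows that $\varphi$
maps $W_j(M)$ into $W_{j-1}(M')$, and (iii) gives $W_{j-1}(M')=0$.
\end{proof}

As a first application we remove the Cohen-Macaulay hypothesis from
\cite[2.7]{FPU2}.

\begin{theorem}\label{colon}
With assumptions as in \ref{graded} let $y$ be a linear system of
parameters. For all integers $i$ and $s$ one has
\[
[\ann_R([\omega]_s)]_i=[(y_1^N,\dots,y_d^N):\m^{Nd-s-i}]_i
\qquad\text{for } N\gg0 .
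\]
\end{theorem}

\begin{proof}
For large $N$ the finite-dimensional space $[H]_{-s-i}$ consists of
the classes $[h/y^N]$ with $h\in R_{Nd-s-i}$. By (\ref{duality}) the
right side is therefore contained in the left. Conversely, let $g$ be
in the left side and $h\in R_{Nd-s-i}$. Then $gh$ has degree $l=Nd-s$,
and $gh[H]_{-Nd}\subset g[H]_{-s-i}=0$. For large $N$ we have
$l-Nj>a_j$ for all $j<d$. Lemma~\ref{koszul}, applied to the map
$R(-l)\to R$ given by $gh$, shows that $gh\in(y^N)$.
\end{proof}

If $R$ is Cohen-Macaulay, then for large $N$ this colon ideal equals
$(y)^N:\m^{N+d-s-i-1}$ by \cite[(2.2)]{FPU2}, which is the form used
there.

Components of smaller dimension are invisible to $\omega$. To deal
with them we embed lower local cohomology into the top local
cohomology of a factor ring. Write $\Lambda$ for the set of dimensions
of the associated primes of $R$. Let $D_j$ be the largest ideal of $R$
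whose dimension as a module is at most $j$, and set $D_{-1}=0$.

\begin{lemma}\label{quotients}
Let $R$ be a standard graded algebra over a field or a complete
Noetherian local ring, and let $j\in\Lambda$.
\begin{itemize}
\item[(a)] There is an ideal $\fb_j$, homogeneous in the graded case,
such that $\dim R/\fb_j=j$, $\fb_jD_j=0$, and the map
$H^j_\m(R)\to H^j_\m(R/\fb_j)$ is injective.
\item[(b)] For any such ideal,
$D_j\cap\ann_RH^j_\m(R/\fb_j)\subset D_{j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $R$ as a quotient of a polynomial ring or a complete regular
local ring $S$ of dimension $m$. Let $E^\bullet$ be the minimal
(graded) injective resolution of $S$. Every finitely generated
submodule of $E^{m-j}$ has dimension at most $j$. Choose finitely many
(homogeneous) cocycles $\psi:R\to E^{m-j}$ whose classes generate
$\Ext^{m-j}_S(R,S)$, and let $\fb_j$ be the intersection of their
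kernels with $\ann_RD_j$. Then $\dim R/\fb_j=j$, because $\dim D_j=j$.
The cocycles factor through $R/\fb_j$, so
$\Ext^{m-j}_S(R/\fb_j,S)\to\Ext^{m-j}_S(R,S)$ is onto. Local duality
gives (a).

Let $g$ lie in the intersection in (b), and let $\mu:R/\fb_j\to R$ be
multiplication by $g$. The injectivity in (a) shows that
$H^j_\m(\mu)=0$, that is, $\Ext_S^{m-j}(\mu,S)=0$. Localize at a prime
$\p$ of $S$ of dimension $j$. Local duality over $S_\p$ gives
$H^0_\p(\mu_\p)=0$. As $(R/\fb_j)_\p$ has finite length, $\mu_\p=0$.
Hence $\dim Rg<j$.
\end{proof}

Notice that $\fb_d=0$ for $d=\dim R$, since $D_d=R$.

\section{The core of arbitrary standard graded algebras}

We now combine the results of the last two sections.

\begin{assumptions}\label{large}
In addition to the assumptions of \ref{graded} fix ideals $\fb_j$, for
$j\in\Lambda$, as in Lemma~\ref{quotients}(a). Let $\omega^{(j)}$ be
the graded $k$-dual of $H^j_\m(R/\fb_j)$, so that
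$\omega^{(d)}=\omega$. Let $n\geq1$ be such that for every
$j\in\Lambda$,
\begin{itemize}
\item[(i)] $\fb_j$ is generated in degrees at most $n$,
\item[(ii)] $n$ is admissible for $R/\fb_j$ if $j\geq1$,
\item[(iii)] $n(j-i)\geq a_i-b(R/\fb_j)$ for $0\leq i<j$.
\end{itemize}
These conditions hold for all sufficiently large $n$.
\end{assumptions}

\begin{theorem}\label{main}
With assumptions as in \ref{large} one has
\[
\core(\m^n)=\bigcap_{j\in\Lambda}\ \bigoplus_l\,
[\ann_R([\omega^{(j)}]_{nj-l})]_l\,.
\]
\end{theorem}

\begin{proof}
Set $C_j=\ann_R[H^j_\m(R/\fb_j)]_{\geq-nj}$. This is the term with
index $j$ in the intersection. For $j\geq1$ this follows from
(\ref{duality}), and for $j=0$ both ideals are $\fb_0$.

Let $f=f_1,\dots,f_j$ be forms of degree $n$ that are a system of
parameters of $R/\fb_j$. By \ref{large}(i) the ideal
$(f)+[\fb_j]_nR$ is $\m$-primary. As it is generated in degree $n$, it
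is a reduction of $\m^n$. Hence $\core(\m^n)\subset(f)+\fb_j$. For
$j=0$ this says that $\core(\m^n)\subset C_0$. For $j\geq1$ it shows
that the core annihilates all the classes $[1/f]\in H^j_\m(R/\fb_j)$,
and Theorem~\ref{span} gives $\core(\m^n)\subset C_j$.

Conversely, let $g\neq0$ be a form of degree $l$ lying in all the
$C_j$. From now on let $j=\dim Rg$, which belongs to $\Lambda$. By
Lemma~\ref{quotients}(b), $g$ does not annihilate $\omega^{(j)}$.
Since $g\in C_j$, it follows that $j\geq1$ and $nj-l<-b(R/\fb_j)$. Now
\ref{large}(iii) gives
\begin{equation}\label{gap}
l-ni>a_i\qquad\text{for all } i<j .
\end{equation}
Let $\mu:(R/\fb_j)(-l)\to R$ be multiplication by $g$. As $g\in C_j$
and $H^j_\m(R)$ embeds into $H^j_\m(R/\fb_j)$, the map $H^j_\m(\mu)$
vanishes in all degrees $\geq l-nj$.

Let $Q$ be any reduction of $\m^n$, not necessarily homogeneous.
Consider $\cR=R[\m t,t^{-1}]$, graded by the powers of $t$, and its
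ideal $\n=R_1t\cR$. The ideal $Qt^n\cR$ is generated in degree $n$ and
has the same radical as $\n$. A graded $R$-module $M$ gives a graded
$\cR$-module $M^\natural=\bigoplus_sM_{\geq s}t^s$. Over the subring
$k[R_1t]\cong R$ this module is $M\otimes_kk[t^{-1}]$. Hence there are
natural identifications
\[
[H^i_\n(M^\natural)]_s=[H^i_\m(M)]_{\geq s}\,.
\]
Thus $\mu^\natural$ satisfies the hypotheses of Lemma~\ref{koszul}:
the first because $\dim R/\fb_j=j$, the second by the previous
paragraph, and the third by (\ref{gap}). We conclude that
$gt^l\in Qt^n\cR$, and so $g\in Q$.
\end{proof}

For unmixed rings one has $\Lambda=\{d\}$, and no choices are
involved.

\begin{corollary}\label{unmixed}
In addition to the assumptions of \ref{graded} suppose that $R$ is
unmixed. If $n$ is admissible for $R$ and $n(d-i)\geq a_i-b(R)$ for
all $i<d$, then
\[
\core(\m^n)=\bigoplus_l\,[\ann_R([\omega]_{nd-l})]_l\,.
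\]
\end{corollary}

The next theorem is \cite[4.4]{FPU2} with no hypothesis on $R$. If $R$
has positive depth, condition (a) says that $[\omega]_{-a}R$ is
faithful.

\begin{theorem}\label{equiv}
With assumptions as in \ref{graded} the following are equivalent:
\begin{itemize}
\item[(a)] $\ann_R([\omega]_{-a}R)$ has finite length;
\item[(b)] $\core(\m^n)=\m^{nd+a+1}$ for every admissible $n>a_0$ such
that $n(d-i)\geq a_i-a$ for all $i<d$;
\item[(c)] $\core(\m^n)$ is generated in one degree for infinitely
many $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $L=\ann_R([\omega]_{-a}R)$. One has
$D_0\subset D_{d-1}\subset\ann_R\omega\subset L$. If (a) holds, these
ideals are equal. Thus $\Lambda\subset\{0,d\}$, $b(R)=a$, and
$C_d=\m^{nd+a+1}+D_0$ in the notation of the previous proof. If
$D_0=0$, Theorem~\ref{main} gives (b). Otherwise we may take
$\fb_0=\m^{a_0+1}$. Since $nd+a\geq a_0$, the theorem then gives
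\[
\core(\m^n)=(\m^{nd+a+1}+D_0)\cap\m^{a_0+1}=\m^{nd+a+1}.
\]

Clearly (b) implies (c). Suppose that (a) fails, and let $n\gg0$. Then
$L$ contains a form $g\neq0$ of degree $nd+a$. This form lies in
$C_d$. It also lies in $C_j$ for $j<d$, because
$[\omega^{(j)}]_{nj-nd-a}=0$. Hence $g\in\core(\m^n)$. If the core
were generated in one degree, that degree would be at most $nd+a$. But
$[C_d]_l\subset L$ for $l\leq nd+a$, so the core would be contained in
$L$. This is impossible: the core is $\m$-primary by
Theorem~\ref{main}, whereas $L$ contains no power of a linear
parameter.
\end{proof}

\begin{corollary}\label{domain}
In addition to the assumptions of \ref{graded} suppose that $k$ is
perfect and $R$ is a domain. Then $\core(\m^n)=\m^{nd+a+1}$ for every
$n\geq1$ such that $n(d-i)\geq a_i-a$ for all $i<d$.
\end{corollary}

\begin{proof}
The module $\omega$ is torsionfree and $\nu(R)=1$.
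\end{proof}

The following example shows a lower-dimensional term at work.

\begin{example}
Let $R=k[x,y,z]/(xz,yz)$. Here $\Lambda=\{1,2\}$ and $D_1=zR$. We may
take $\fb_1=yR$, because $H^1_\m(R)=H^1_\m(zR)$ and $zR$ embeds into
$R/yR$ with cokernel $k[x]$. One has $a_1=0$ and $b(R)=-2$, and $R/yR$
is Gorenstein with $a$-invariant $0$. For $n\geq2$ we obtain
\[
\core(\m^n)=(\m^{2n-1}+zR)\cap(\m^{n+1}+yR)=\m^{2n-1}+z^{n+1}R .
\]
\end{example}

\section{The core of curves and points}

Throughout this section $k$ is an infinite field. We first show that
neither restriction on $n$ in Corollary~\ref{unmixed} can be relaxed.

\begin{example}\label{curves}
Let $R=k[u^e,u^{e-1}v,uv^{e-1},v^e]$ with $e\geq4$. Counting monomials
gives $\dim_kR_n=\min\{(n+1)^2,ne+1\}$. The module $H^1_\m(R)$ is the
quotient of the $e$th Veronese ring by $R$. Hence $a_1=e-3$ and
$a=b(R)=-1$, and moreover $\nu(R)=1$. Corollary~\ref{unmixed} gives
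$\core(\m^n)=\m^{2n}$ for $n\geq e-2$. If $1\leq n<e-2$, the reduction
$Q=(u^{ne},v^{ne})$ of $\m^n$ satisfies
\[
\dim_kQ_{2n}\leq2(n+1)^2-1<\dim_kR_{2n}\,.
\]
So the formula holds precisely for the $n$ allowed by the corollary.
\end{example}

\begin{example}\label{points}
Let $\chara k=p>0$ and $R=k[x_1,\dots,x_m,y]/(x_1^2,\dots,x_m^2)$.
This ring is Gorenstein with $d=1$, $a=m-1$, and $\nu(R)=m+1$.
Corollary~\ref{unmixed} gives $\core(\m^n)=\m^{n+m}$ if
$n(p-1)\geq m$. On the other hand, a minimal reduction of $\m^nR_\m$
is generated by an element $f=uy^n+z$, with $u$ a unit and
$z\in(x_1,\dots,x_m)R_\m$. Since $f^p=u^py^{np}$, we have
$y^{np}\in\core(\m^n)$. Hence the formula fails whenever $n(p-1)<m$.
\end{example}

Next we turn to the question from \cite{FPU2}. It has a positive
answer in dimension one and for reduced almost complete intersections
of embedding codimension two \cite[4.5]{FPU2}. Our counterexample is a
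line with $s$ triangles attached to it.

\begin{proposition}\label{question}
For every $s\geq1$ there is a geometrically reduced standard graded
Cohen-Macaulay $k$-algebra with $d=2$ and $a=0$ such that
$[\omega]_{-a}R$ is not faithful, and
\[
\core(\m^n)=\m^{nd+a+1}\iff 2n<s .
\]
In particular, $\core(\m)=\m^{a+d+1}$ if $s\geq3$.
\end{proposition}

\begin{proof}
Choose distinct $\lambda_1,\dots,\lambda_s\in k$. Set $P=k[x,y]$,
\[
T_i=k[x,u_i,v_i]/(u_iv_i(u_i+v_i-x)),\qquad \q_i=(u_i,v_i)T_i,
\qquad T=\prod_i T_i\,.
\]
Map $P$ to $T_i$ by $x\mapsto x$ and $y\mapsto\lambda_ix$. Let
$R=P\oplus\q_1\oplus\dots\oplus\q_s\subset P\times T$, with $P$
embedded diagonally. This algebra is standard graded and geometrically
reduced. Each $\q_i$ has depth two because $T_i/\q_i=k[x]$. As $R$ is
an extension of $P$ by the prime ideal $\q=\bigoplus\q_i$, it is
Cohen-Macaulay of dimension two. The Hilbert series of $R$ and
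$\omega$ are
\[
\frac{1+2sz+sz^2}{(1-z)^2}\qquad\text{and}\qquad
\frac{s+2sz+z^2}{(1-z)^2}\,.
\]
Thus $a=0$, $\dim_k[\omega]_0=s$, and $\dim_k[\omega]_1=4s$.

The projection $R\to T$ has a cokernel of finite length. Its kernel is
$\Delta R=\Delta P$, where $\Delta=\prod(y-\lambda_ix)$. Therefore
\[
0:_\omega\Delta=\omega_{R/\Delta R}\cong\bigoplus_i\omega_{T_i}\cong T .
\]
The $R$-module $T$ is generated by $[T]_0$, which has dimension $s$.
Hence $[\omega]_0R\cong T$, and $\ann_R([\omega]_0)=\Delta R\neq0$.
Since $[T]_1$ has dimension $3s$, we have $\Delta[\omega]_1\neq0$. The
module $\Delta[\omega]_1R$ has dimension two, being a submodule of
$\omega$, and it is annihilated by $\q$. So its annihilator is $\q$.
As $\ann_R([\omega]_1)\subset\Delta R$, it follows that
$\ann_R([\omega]_1)=\Delta\q=0$. Now Corollary~\ref{unmixed} gives
$\core(\m^n)=\m^{2n+1}+[\Delta R]_{2n}$ for all $n\geq 1$, and
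$\Delta$ has degree $s$.
\end{proof}

\section{Cores of large powers in local rings}

In a local ring the truncations of $H$ are replaced by a filtration
coming from the Rees ring. It is a counterpart, in local cohomology,
of the filtration of the canonical module used in \cite{HS1,PU}.

\begin{assumptions}\label{localass}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq1$ with
infinite residue field $k$, and let $I$ be an $\m$-primary ideal. Set
$\cR=R[It,t^{-1}]$ and $\n=It\cR$. Each $[H^i_\n(\cR)]_s$ is a
finitely generated $R$-module, and it vanishes for $s\gg0$. This is
Serre's theorem for $R[It]$ \cite[15.1.5]{BS}, and it carries over
because $\cR/R[It]=\bigoplus_{s<0}Rt^s$ is $It$-torsion.

Let $A$ be a factor ring of $R$ of dimension $j$, and
$\cA=A[It,t^{-1}]$. Inverting $t^{-1}$ gives maps
$[H^j_\n(\cA)]_s\to H^j_\m(A)$, whose images we call $F^s(A)$. These
modules have finite length, they decrease as $s$ grows, and their
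union is $H^j_\m(A)$. If $j=0$ then $F^0(A)=A$. If $j\geq1$ and
$x=x_1,\dots,x_j$ generate a reduction of $IA$, the \v Cech complex of
$x_1t,\dots,x_jt$ shows that
\begin{equation}\label{filtration}
F^s(A)=\{[h/x^N]\mid h\in I^{Nj+s}A\}\qquad\text{for } N\gg0 .
\end{equation}
It also shows that $x_1t$ acts surjectively on $H^j_\n(\cA)$, so that
$F^{s+1}(A)=IF^s(A)$.

Reductions of $I^n$ are $\m$-primary, so they correspond bijectively
to reductions of $I^n\widehat R$. Thus
$\core(I^n)=\core(I^n\widehat R)\cap R$, and nothing is lost by
assuming $R$ to be complete.
\end{assumptions}

\begin{lemma}\label{locallemma}
In addition to the assumptions of \ref{localass} suppose that $R$ is
complete, and let $A$ be a factor ring of dimension $j\geq1$. Let
$\cF=\cA/(\m,t^{-1})\cA$ be the special fiber ring of $IA$.
\begin{itemize}
\item[(a)] If $n$ is admissible for $\cF$, then $F^{-nj}(A)$ is
generated by the classes $[1/f]$, where $f=f_1,\dots,f_j$ generate a
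reduction of $I^nA$.
\item[(b)] There is an integer $c$ such that
$\ann_RF^{-s}(A)\subset I^{s-c}+\ann_RH^j_\m(A)$ for all $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mathcal H=H^j_\n(\cA)$, $H=H^j_\m(A)$, and $F^s=F^s(A)$. Since
$x_1t$ acts surjectively, we have
$t^{-1}\mathcal H_{s+1}\subset\m\mathcal H_s$. Right exactness then
gives $\mathcal H_s/\m\mathcal H_s=[H^j_{\cF_+}(\cF)]_s$. Elements
$f_1,\dots,f_j$ generate a reduction of $I^nA$ if and only if their
images in $\cF_n$ are a system of parameters. So (a) follows from
Theorem~\ref{span} for $\cF$ and Nakayama's lemma.

To prove (b) let $G=\cA/t^{-1}\cA$. The $G$-module
$\bigoplus_sF^s/F^{s+1}$ is a quotient of $H^j_{G_+}(G)$, hence is
Artinian. Its submodule annihilated by $G_+$ therefore lives in
degrees $\geq-c$ for some $c$. Suppose that $s\leq-c$ and that
$\eta\in H$ satisfies $I\eta\subset F^{s+1}$. Then $\eta\in F^s$, for
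otherwise the initial form of $\eta$ would be a nonzero element of
degree less than $-c$ annihilated by $G_+$. By induction on $m$ we
obtain $0:_HI^m\subset F^{-m-c}$.

Let $\omega_A$ be the Matlis dual of $H$, a finitely generated module.
If $gF^{-s}=0$, then $g$ annihilates $0:_HI^{s-c}$, which means that
$g\omega_A\subset I^{s-c}\omega_A$. A generating set of $\omega_A$
gives an embedding of $R/\ann_RH$ into a finite direct sum of copies
of $\omega_A$. The Artin-Rees lemma now yields (b), after enlarging
$c$.
\end{proof}

The next proposition takes the place of the second half of the proof
of Theorem~\ref{main}.

\begin{proposition}\label{membership}
In addition to the assumptions of \ref{localass} suppose that $R$ is
complete. Let $j\in\Lambda$, let $\fb_j$ be as in
Lemma~\ref{quotients}(a), and let $c$ be an integer. Then for $n\gg0$,
\[
D_j\cap I^{nj-c}\cap\ann_RF^{-nj}(R/\fb_j)\subset\core(I^n).
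\]
\end{proposition}

\begin{proof}
Set $A=R/\fb_j$. The kernel of $[H^j_\n(\cR)]_{-c}\to H^j_\m(R)$ is a
finitely generated $R$-module consisting of $t^{-1}$-torsion elements.
So it is annihilated by $t^{-e}$ for some $e\geq0$ that does not
depend on $n$.

Let $g$ be an element of the left side. As $g\fb_j=0$, multiplication
by $gt^{nj-c}$ defines an $\cR$-linear map $\cA\to\cR$. The composite
\[
[H^j_\n(\cA)]_{-nj}\longrightarrow[H^j_\n(\cR)]_{-c}\longrightarrow
H^j_\m(R)\hookrightarrow H^j_\m(A)
\]
has image $gF^{-nj}(A)=0$. Set $l=nj-c-e$. By the choice of $e$, the
map $\varphi:\cA(-l)\to\cR$ given by $gt^l$ induces zero on $H^j_\n$
in degree $l-nj$. We have $H^i_\n(\cA)=0$ for $i>j$, since $\n\cA$ is
generated by $j$ elements up to radical. For $i<j$ the integers $l-ni$
tend to infinity with $n$, so $[H^i_\n(\cR)]_{l-ni}=0$ for $n\gg0$,
independently of $g$. If $Q$ is any reduction of $I^n$,
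Lemma~\ref{koszul} gives $gt^l\in Qt^n\cR$, and hence $g\in Q$.
\end{proof}

\begin{theorem}\label{local}
In addition to the assumptions of \ref{localass} suppose that $R$ is
complete, and fix ideals $\fb_j$ as in Lemma~\ref{quotients}(a). Then
\[
\core(I^n)=\bigcap_{j\in\Lambda}\ann_RF^{-nj}(R/\fb_j)
\qquad\text{for all } n\gg0 .
\]
\end{theorem}

\begin{proof}
Call the right side $C$. Let $j\in\Lambda$, and let
$f_1,\dots,f_j\in I^n$ generate a reduction of $I^n(R/\fb_j)$. The
special fiber ring of $I$ maps onto that of $I(R/\fb_j)$, and in
degree $n$ the kernel is the image of $\fb_j\cap I^n$. Once $n$
exceeds the generator degrees of this kernel, the image of
$Q=(f_1,\dots,f_j)+\fb_j\cap I^n$ in degree $n$ generates a
zero-dimensional ideal of the special fiber ring of $I$. Then $Q$ is a
reduction of $I^n$, and so $\core(I^n)\subset(f_1,\dots,f_j)+\fb_j$.
Together with Lemma~\ref{locallemma}(a) this gives
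$\core(I^n)\subset C$.

We show by induction on $j$ that $C\cap D_j\subset\core(I^n)$ for
$n\gg0$. We have $C\cap D_0=0$ by Lemma~\ref{quotients}(b). If
$j\notin\Lambda$, then $D_j=D_{j-1}$. So let $1\leq j\in\Lambda$, set
$U=\ann_RH^j_\m(R/\fb_j)$, and take $g\in C\cap D_j$. Apply
Lemma~\ref{locallemma}(b), and then the Artin-Rees lemma to the image
of $D_j$ in $R/U$. We obtain an integer $c$, independent of $n$ and
$g$, such that
\[
g=g'+g''\qquad\text{with } g'\in I^{nj-c}D_j \text{ and } g''\in U .
\]
Both $g$ and $g''$ annihilate $F^{-nj}(R/\fb_j)$, hence so does $g'$.
Proposition~\ref{membership} gives $g'\in\core(I^n)\subset C$.
Therefore $g''\in C\cap D_j\cap U\subset C\cap D_{j-1}$, and
$g''\in\core(I^n)$ by induction.
\end{proof}

\begin{corollary}\label{localcolon}
In addition to the assumptions of \ref{localass} suppose that
$\widehat R$ is unmixed, and let $x_1,\dots,x_d$ generate a reduction
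of $I$. For every $n\gg0$ one has
\begin{itemize}
\item[(a)] $\core(I^n)=(x_1^N,\dots,x_d^N):I^{(N-n)d}$ for all
sufficiently large $N$;
\item[(b)] $\core(I^{n+1})=I^d\core(I^n)$.
\end{itemize}
\end{corollary}

\begin{proof}
The cores of the large powers of $I\widehat R$ have finite colength by
Theorem~\ref{local}, so we may assume that $R$ is complete. Set
$L_s=\ann_RF^{-s}(R)$. Then $\core(I^n)=L_{nd}$ for $n\gg0$, and
$IL_s\subset L_{s+1}$ for all $s$.

By (\ref{filtration}) the colon ideal in (a) is contained in $L_{nd}$.
Conversely, $I^{(N-n)d}L_{nd}\subset I^{Nd-nd}\cap L_{Nd}$. By
Proposition~\ref{membership} with $c=nd$, the last ideal lies in
$\core(I^N)\subset(x^N)$ for large $N$. This proves (a).

Since $R$ is unmixed, $H^d_\m(R)$ is faithful by
Lemma~\ref{quotients}(b), and Lemma~\ref{locallemma}(b) gives
$L_s\subset I^{s-c}$. Hence $\bigoplus_{s\geq0}L_st^s$ is a finitely
generated $R[It]$-module. So $L_{s+1}=IL_s$ for $s\gg0$, which proves
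(b).
\end{proof}

\section{Local formulas in every characteristic}

We close by computing the module generated by the classes $[1/f]$
without any admissibility condition. In a Cohen-Macaulay ring this
determines the core of every zero-dimensional ideal. The
one-dimensional step is a dual form of \cite[3.4]{PU}.

\begin{lemma}\label{dimone}
Let $A$ be a one-dimensional local Cohen-Macaulay ring with infinite
residue field, and let $I$ be a zero-dimensional ideal with reduction
$xA$. In the total ring of quotients of $A$ one has
\[
\sum_yAy^{-1}=\sum_{z\in I}x^{-1}A[z/x],
\]
where $y$ runs through the generators of principal reductions of $I$.
\end{lemma}

\begin{proof}
The element $x/y$ is integral over $A$, so it lies in $A[y/x]$. This
gives one inclusion. For the other, let $\theta=z/x$ be a root of a
monic polynomial $\chi$ of degree $r$ over $A$. Suppose that
$\lambda\in A$ and $\chi(\lambda)$ is a unit. By (\ref{resolvent}),
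$\lambda-\theta$ has an inverse that is integral over $A$. Thus
$y=\lambda x-z$ generates a reduction of $I$, and the left side
contains $x^{-1}\sum_i\lambda^{r-1-i}\chi_i(\theta)$. Using $r$ such
$\lambda$ with distinct residues, we see that it contains every
$x^{-1}\chi_i(\theta)$, hence $x^{-1}A[\theta]$.
\end{proof}

Below, $L^{[p^h]}$ denotes a Frobenius power of the ideal $L$.

\begin{theorem}\label{charp}
In addition to the assumptions of \ref{localass} suppose that $R$ is
Cohen-Macaulay, and let $x_1,\dots,x_d$ generate a reduction of $I$.
Then
\[
\core(I)=(x_1^{N+1},\dots,x_d^{N+1}):
\prod_{i=1}^d\Big(\sum_{z\in I}(x_i,z)^N\Big)\qquad\text{for } N\gg0 .
\]
If $R$ has prime characteristic $p$, then
\[
\core(I)=(x_1^{p^e},\dots,x_d^{p^e}):
\prod_{h=0}^{e-1}\big(I^{d(p-1)}\big)^{[p^h]}\qquad\text{for } e\gg0 .
\]
\end{theorem}

\begin{proof}
Let $X$ be the set of sequences of $d$ elements that generate a
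reduction of $I$. Let $M\subset H^d_\m(R)$ be generated by the classes
$[1/f]$ with $f\in X$. By \ref{fractions}(a), $\core(I)=\ann_RM$. For
$x\in X$ let $M(x)$ be generated by the classes
\begin{equation}\label{classes}
[z_1^{\alpha_1}\cdots z_d^{\alpha_d}/x_1^{\alpha_1+1},\dots,x_d^{\alpha_d+1}],
\qquad z_i\in I,\ \alpha_i\geq0 .
\end{equation}
We claim that $M(x)=M$.

Fix $z_i$ and $\alpha_i$ for $i\geq2$, and set
$A=R/(x_2^{\alpha_2+1},\dots,x_d^{\alpha_d+1})$. An element $y\in I$
generates a reduction of $IA$ if and only if
$(y,x_2,\dots,x_d)\in X$. Indeed, if $yA$ is a reduction, then $y$ and
$x_1$ have the same multiplicity on $R/(x_2,\dots,x_d)$. Thus the
ideals $(y,x_2,\dots,x_d)\subset I$ have the same multiplicity, and
the first is a reduction of the second by Rees' theorem
\cite[11.3.1]{SH}. Now Lemma~\ref{dimone} and \ref{fractions}(c) show
that, as $z_1$ and $\alpha_1$ vary, the classes (\ref{classes})
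generate the same module as the classes
\[
[z_2^{\alpha_2}\cdots z_d^{\alpha_d}/y,x_2^{\alpha_2+1},\dots,x_d^{\alpha_d+1}],
\qquad (y,x_2,\dots,x_d)\in X .
\]
The same holds in each of the other positions.

This has two consequences. First, induction on the number of nonzero
$\alpha_i$, carried out for all $x\in X$ at once, gives
$M(x)\subset M$. Second, $M(x)$ does not change if one entry of $x$ is
replaced and the new sequence is again in $X$. Any two sequences in
$X$ are connected by such replacements, because both can be turned,
entry by entry, into the same sequence of general elements of $I$.
Hence $[1/f]\in M(f)=M(x)$ for every $f\in X$, and the claim follows.

The module $M(x)$ is contained in $F^{-d}(R)$, so it has finite
length. For large $N$ it is therefore generated by the classes
(\ref{classes}) with all $\alpha_i\leq N$. In other words, it consists
of the classes $[g/x^{N+1}]$ with $g\in\prod_i\sum_z(x_i,z)^N$. Taking
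annihilators gives the first formula.

Now let $R$ have characteristic $p$ and let $N=p^e-1$. Set
$L=(z^N\mid z\in I)$ and $P=\prod_{h<e}(I^{p-1})^{[p^h]}$. Clearly $L$
is contained in $P$ and in $\sum_z(x_i,z)^N$. Given
$z_1,\dots,z_r\in I$, expand $(\sum u_iz_i)^N$ and let the $u_i$ run
through infinitely many residue classes. By the Vandermonde argument,
$\binom N\beta z^\beta\in L$ for every multi-index $\beta$ with
$|\beta|=N$. By Lucas' theorem this multinomial coefficient is a unit
whenever $\beta=\sum_{h<e}p^h\beta^{(h)}$ with $|\beta^{(h)}|=p-1$ for
all $h$. Hence $P\subset L$. If $r=2$, every $\beta$ has this form, so
$(x_i,z)^N\subset L$. Thus $\sum_z(x_i,z)^N=P$ for every $i$, and the
second formula follows from the first.
\end{proof}

\begin{example}
Let $R=k[x,y,z]_{(x,y,z)}/(z^3)$, with $k$ infinite of characteristic
two, and let $I=(x^2,y^2,xz,yz)$. This is the ideal for which Fouli
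showed that the earlier colon formulas fail \cite[Section 4]{F}. For
$e=2$ the colon ideal of Theorem~\ref{charp} is
\[
(x^8,y^8):I^2(I^2)^{[2]}=(x^4,y^4,x^3y^2,x^2y^3)+z(x,y)^4+z^2(x^2,y^2).
\]
This agrees with the core that was found there by machine computation.
\end{example}

\begin{thebibliography}{FPU2}

\bibitem[BS]{BS} M. Brodmann and R. Y. Sharp, {\it Local cohomology:
an algebraic introduction with geometric applications}, Cambridge
University Press, 1998.

\bibitem[CPU]{CPU} A. Corso, C. Polini and B. Ulrich, {\it The
structure of the core of ideals}, Math. Ann. {\bf 321} (2001),
89--105.

\bibitem[F]{F} L. Fouli, {\it Computing the core of ideals in
arbitrary characteristic}, J. Algebra {\bf 319} (2008), 2855--2867.

\bibitem[FPU1]{FPU1} L. Fouli, C. Polini and B. Ulrich, {\it The core
of ideals in arbitrary characteristic}, Michigan Math. J. {\bf 57}
(2008), 305--319.

\bibitem[FPU2]{FPU2} L. Fouli, C. Polini and B. Ulrich, {\it
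Annihilators of graded components of the canonical module, and the
core of standard graded algebras}, Trans. Amer. Math. Soc. {\bf 362}
(2010), 6183--6203; numbering as in arXiv:0903.3439.

\bibitem[HT]{HT} C. Huneke and N. V. Trung, {\it On the core of
ideals}, Compos. Math. {\bf 141} (2005), 1--18.

\bibitem[HS1]{HS1} E. Hyry and K. E. Smith, {\it On a non-vanishing
conjecture of Kawamata and the core of an ideal}, Amer. J. Math.
{\bf 125} (2003), 1349--1410.

\bibitem[HS2]{HS2} E. Hyry and K. E. Smith, {\it Core versus graded
core, and global sections of line bundles}, Trans. Amer. Math. Soc.
{\bf 356} (2004), 3143--3166.

\bibitem[L]{L} J. Lipman, {\it Dualizing sheaves, differentials and
residues on algebraic varieties}, Ast\'erisque {\bf 117} (1984).

\bibitem[PU]{PU} C. Polini and B. Ulrich, {\it A formula for the core
of an ideal}, Math. Ann. {\bf 331} (2005), 487--503.

\bibitem[PUV]{PUV} C. Polini, B. Ulrich and M. A. Vitulli, {\it The
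core of zero-dimensional monomial ideals}, Adv. Math. {\bf 211}
(2007), 72--93.

\bibitem[SH]{SH} I. Swanson and C. Huneke, {\it Integral closure of
ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[W]{W} H.-J. Wang, {\it Core of ideals of Noetherian local
rings}, Proc. Amer. Math. Soc. {\bf 136} (2008), 801--807.

\end{thebibliography}

\end{document}
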